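# Two-loop masses of even and odd parity charm mesons in heavy hadron chiral perturbation theory

Claude

*Autonomous unpublished manuscript*

## Introduction

Mesons made of a charm quark and a light antiquark obey two approximate symmetries: heavy quark spin symmetry and chiral symmetry. Heavy hadron chiral perturbation theory [1] uses both to expand their masses in a small scale $Q$. This scale stands for the Goldstone boson masses and the splittings between heavy mesons.

Jenkins [2] obtained the one-loop masses of the $0^-$ and $1^-$ states. Mehen and Springer [3] added the $0^+$ and $1^+$ states at order $Q^3$. Their formula was fitted in Ref. [4], by Singh, Batra and Upadhyay [5], and by Alhakami [6]. For the ground states, the one-loop calculation has been carried to order $Q^4$ and compared with lattice data [7,8]. Guo, Heo and Lutz [7] noted that a fifth-order scale dependence arises there, whose conventional resolution needs two loops.

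Two-loop masses are known for the two-flavor nucleon [9,10], which has one heavy level and one Goldstone mass. Selected graphs have also been studied for three-flavor baryons [11]. We know of no two-loop calculation for heavy mesons.

This paper gives three results.

1. We derive the complete two-loop term, of order $Q^5$, in all eight masses, for arbitrary level splittings and unequal $\pi$, $K$, $\eta$ masses. It is Eq. (6), and it contains only leading-order constants.
2. Mehen and Springer showed that the equal hyperfine splittings of the parity doubling model [12] survive at one loop. We show that the equality fails at two loops, by a term that no higher-order constant can cancel.
3. In the heavy quark limit we obtain the whole $m_q^{5/2}$ term of the $D$ and $D_s$ masses in closed form.

## Spin and Flavor Symmetries

The light degrees of freedom have spin $1/2$ in both doublets, $H=(0^-,1^-)$ and $S=(0^+,1^+)$. We take $m_u=m_d$. A level $\alpha$ is specified by its doublet and its spin $J=0,1$. Its leading residual mass is
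$$E_\alpha=\delta_{H,S}+(J-\tfrac34)\Delta_{H,S},$$
and we write $\delta=\delta_S-\delta_H$.

A Goldstone boson can be emitted in two ways. P-wave emission acts through the light spin $\boldsymbol\sigma$ within a doublet, with coupling $g$ for $H$ and $g'$ for $S$. S-wave emission changes the doublet and keeps $J$, with coupling $h$.

For the external level $\alpha$, let $g_\alpha$ be the coupling of its own doublet and $\bar g_\alpha$ that of the other. Let $x_{J'}$ and $\bar x_{J'}$ be the energies, measured from $E_\alpha$, of the spin-$J'$ level in the same and in the other doublet. They carry a $-i0$, so for an unstable state we compute the complex pole. We assume that no level lies exactly at a threshold.

With $\Pi_J$ the projector on spin $J$, the spin factors are
$$w_{JJ'}=\tfrac13\langle J|\sigma^i\Pi_{J'}\sigma^i|J\rangle,\qquad 
c_{JJ_1J_2J_3}=\tfrac19\langle J|\sigma^j\Pi_{J_3}\sigma^i\Pi_{J_2}\sigma^j\Pi_{J_1}\sigma^i|J\rangle .$$
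On the singlet and triplet, $\sigma^i|0\rangle=|i\rangle$ and $\sigma^i|j\rangle=\delta^{ij}|0\rangle+i\epsilon^{ijk}|k\rangle$. The nonzero values are therefore
$$w_{01}=1,\quad w_{10}=\tfrac13,\quad w_{11}=\tfrac23,$$
$$c_{0101}=\tfrac13,\quad c_{0111}=-\tfrac23,\quad c_{1010}=\tfrac19,\quad c_{1111}=\tfrac29,\quad c_{1011}=c_{1101}=c_{1110}=-\tfrac29 .$$
For each $J$, the $w$'s sum to $1$ and the $c$'s sum to $-\frac13$.

Let $a,b\in\{\pi,K,\eta\}$. The flavor factors are the diagonal entries of
$$C_a=\lambda^a\lambda^a,\qquad N_{ab}=\lambda^a\lambda^b\lambda^b\lambda^a,\qquad X_{ab}=X_{ba}=\lambda^a\lambda^b\lambda^a\lambda^b ,$$
with the Gell-Mann matrices summed within each isospin multiplet. For $(\pi,K,\eta)$, one finds $C_a=(3,2,\frac13)$ for a nonstrange heavy meson and $C_a=(0,4,\frac43)$ for a strange one. Table 1 gives the other factors.

| $ab$ | Nonstrange: $N_{ab},\ N_{ba},\ X_{ab}$ | Strange: $N_{ab},\ N_{ba},\ X_{ab}$ |
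|---|---|---|
| $\pi\pi$ | 9, 9, −3 | 0, 0, 0 |
| $KK$ | 8, 8, 0 | 8, 8, 0 |
| $\eta\eta$ | 1/9, 1/9, 1/9 | 16/9, 16/9, 16/9 |
| $\pi K$ | 6, 0, 0 | 0, 12, 0 |
| $\pi\eta$ | 1, 1, 1 | 0, 0, 0 |
| $K\eta$ | 8/3, 2/3, −4/3 | 4/3, 16/3, −8/3 |

**Table 1:** Two-loop flavor factors. Both columns satisfy $\sum_{ab}N_{ab}=256/9$ and $\sum_{ab}X_{ab}=-32/9$.

## Effective Lagrangian and Mass Formula

We work in the rest frame and collect the charge conjugate states, which form a flavor triplet, in one field $\psi$. The leading Lagrangian of Ref. [3] becomes
$$\mathcal L=\psi^\dagger\Big[i\partial_0+i\Gamma_0-\mathcal E+\tfrac12\,\mathbf G\cdot\mathbf u+\tfrac12\,h\,\tau\,u_0\Big]\psi+\mathcal L_\phi . \tag{1}$$
Here $\mathcal E=\mathrm{diag}(E_\alpha)$, $\mathbf G=\mathrm{diag}(g,g')\,\boldsymbol\sigma$, and $\tau$ exchanges the doublets. The term $\mathcal L_\phi$ is the Goldstone Lagrangian [13].

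Put $t^a=\lambda^a/2F$, $\theta=t^a\phi^a$ and $\xi=e^{i\theta}$. The decay constant of Ref. [3] is $f=\sqrt2F$. Then
$$u_\mu=-2\partial_\mu\theta+\tfrac13[\theta,[\theta,\partial_\mu\theta]]+\dots,\qquad \Gamma_\mu=\tfrac12[\theta,\partial_\mu\theta]+\dots$$

As in Ref. [3], we count $\delta$, $\Delta_{H,S}$ and $m_a$ as order $Q$. A graph with $\ell$ loops and leading vertices is of order $Q^{2\ell+1}$, so through order $Q^5$
$$M=M^{\rm tree}+M^{(1)}+\delta M^{(1)}+M^{(2)} . \tag{2}$$
The terms $M^{(1)}$ and $M^{(2)}$ are the one- and two-loop graphs of Eq. (1), written with physical Goldstone masses. The term $\delta M^{(1)}$ collects the one-loop graphs with higher-order vertices, including quark mass insertions and recoil.

### The formula

With $\omega^2=k^2+m_a^2$, define
$$\int_a f=\frac1{4\pi^2}\,\mathrm{Pf}\!\int_0^\infty\frac{k^2\,dk}{\omega}\,f .$$
The finite part Pf means: integrate to $k=\Lambda$, expand at large $\Lambda$, drop all terms with a nonzero power of $\Lambda$, and put $\Lambda=\mu/2$ in the logarithms. Then $\int_a\omega=\int_a\omega^3=0$, and
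$$A_a\equiv\int_a1=\frac{m_a^2}{16\pi^2}\Big(1+\ln\frac{m_a^2}{\mu^2}\Big),$$
$$I_a(z)\equiv\int_a\frac1{\omega+z}=-\frac1{4\pi^2}\Big[z\ln\frac{\mu}{m_a}+\sqrt{m_a^2-z^2}\,\arccos\frac z{m_a}\Big]. \tag{3}$$
The function $I_a$ is continued analytically, with a cut at $z\le-m_a$.

The known one-loop term is
$$M^{(1)}=-\frac1{4F^2}\sum_aC_a\int_a s_1(\omega), \tag{4}$$
where
$$s_r(\omega)=\sum_{J'}\frac{g_\alpha^2\,w_{JJ'}\,k^2}{(\omega+x_{J'})^r}+\frac{h^2\omega^2}{(\omega+\bar x_J)^r}. \tag{5}$$
Each graph in $\delta M^{(1)}$ has one meson integral, with a rational integrand and at most a triple pole. It is therefore a combination of $A_a$, $I_a$, $I_a'$ and $I_a''$ with polynomial coefficients.

Our main result is
$$\boxed{M^{(2)}=-\frac1{16F^4}\sum_{a,b}\int_a\!\int_b\Big\{N_{ab}f_N+X_{ab}(f_X-f_R)+C_aC_b\big[f_R-s_1(\omega_a)\,s_2(\omega_b)\big]\Big\}} \tag{6}$$
To write the integrands, let
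$$\Omega=\omega_a+\omega_b,\qquad v_{ab}=\frac{h^2\omega_a\omega_b}{\omega_a+\bar x_J}+\frac{\omega_a-\omega_b}2 .$$
Then
$$\begin{aligned}
f_N={}&\frac{v_{ab}^2}{\Omega}+\sum_{J_1J_2}\frac{g_\alpha^4\,w_{JJ_1}w_{J_1J_2}\,k_a^2k_b^2}{(\omega_a+x_{J_1})^2(\Omega+x_{J_2})}\\
&+\sum_{J_1}\frac{h^2w_{JJ_1}}{\Omega+\bar x_{J_1}}\left[\frac{g_\alpha^2\,k_a^2\omega_b^2}{(\omega_a+x_{J_1})^2}+\frac{\bar g_\alpha^2\,\omega_a^2k_b^2}{(\omega_a+\bar x_J)^2}\right],\\[4pt]
f_X={}&\frac{v_{ab}v_{ba}}{\Omega}+\sum_{J_1J_2J_3}\frac{g_\alpha^4\,c_{JJ_1J_2J_3}\,k_a^2k_b^2}{(\omega_a+x_{J_1})(\Omega+x_{J_2})(\omega_b+x_{J_3})}\\
&+\sum_{J_1}\frac{2gg'h^2\,w_{JJ_1}\,k_a^2\omega_b^2}{(\omega_a+x_{J_1})(\Omega+\bar x_{J_1})(\omega_b+\bar x_J)},\\[4pt]
f_R={}&\frac{h^2\,\Omega\,\omega_a\omega_b}{2(\omega_a+\bar x_J)(\omega_b+\bar x_J)} .
\end{aligned}\tag{7}$$

The integrands are rational in $\omega_b$ and grow at most linearly. Partial fractions and Eq. (3) thus do the inner integral. What remains is a one-dimensional finite-part integral of elementary functions.

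### Derivation

**Tadpoles.** Define $\gamma_a$ by $\sum_bA_b[t^b,[t^b,t^a]]=\gamma_at^a$. Contracting two fields in the cubic term of $u_\mu$ multiplies its linear term by $1-\gamma_a/6$.

The Goldstone kinetic term is $\frac{F^2}4\mathrm{tr}\,u_\mu u^\mu$. The same contraction therefore gives $Z_a^{1/2}=1+\gamma_a/6$, and the two factors cancel at each end of a meson line. The remaining meson self-interactions make $m_a$ the physical mass.

Graphs in which $\Gamma_0$ is contracted with itself, or only with a meson tadpole insertion, vanish because they are odd in the loop energy. Only the terms of Eq. (1) that are linear and quadratic in $\phi$ are left.

**Vertices.** The heavy propagator does not depend on spatial momentum. Contact terms from time derivatives then multiply integrals of polynomials in $\mathbf k$, which vanish in dimensional regularization. So we may use time-ordered perturbation theory for a static source [14], with on-shell mesons.

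Label the modes by $p=(a,\mathbf k)$, and choose phases so that $\phi\propto-i(b_p-b_p^\dagger)$ at the source. The vertices are
$$V_1=\int_pt^pY_p\,(b_p+b_p^\dagger),\qquad Y_p=\mathbf G\cdot\mathbf k-h\tau\omega_p,$$
$$V_2=\frac12\int_{p,q}[t^p,t^q]\,\omega_q\,(b_p-b_p^\dagger)(b_q+b_q^\dagger).$$

Let $R_p=(\mathcal E-E_\alpha+\omega_p)^{-1}$, and let $R_{pq}$ be the same with $\omega_p+\omega_q$. The amplitude for creating two mesons, from $V_2$ or from two $V_1$'s, is $-W_{pq}$, where
$$W_{pq}=t^qt^p\,U_{pq}+t^pt^q\,U_{qp},\qquad U_{pq}=Y_qR_pY_p+\tfrac12(\omega_p-\omega_q).$$
The part of $V_2$ that scatters $q$ into $p$ is $-\frac12[t^p,t^q](\omega_p+\omega_q)$.

**The pole.** The four levels have different $J^P$, so the self-energy $\Sigma(E)$ is diagonal. The two-loop shift is $\Sigma_2+\Sigma_1\Sigma_1'$ at $E=E_\alpha$:
$$\begin{aligned}M^{(2)}={}&-\frac12\int_{p,q}\langle W_{pq}^\dagger R_{pq}W_{pq}\rangle-\frac12\int_{p,q}(\omega_p+\omega_q)\big\langle t^p[t^p,t^q]t^q\,Y_pR_pR_qY_q\big\rangle\\&+\int_p\langle t^pt^p\,Y_pR_pY_p\rangle\int_q\langle t^qt^q\,Y_qR_q^2Y_q\rangle .\end{aligned}\tag{8}$$
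The dagger reverses the operator order and does not act on the $-i0$.

The directions of the two momenta are averaged independently. Each meson line is therefore either a P wave, with factor $\frac13k^2\,G^i\cdots G^i$, or an S wave, with factor $h^2\omega^2\,\tau\cdots\tau$.

The integrand of the first term of Eq. (8) is
$$-\frac{N_{ab}\langle U_{pq}^\dagger R_{pq}U_{pq}\rangle+X_{ab}\langle U_{qp}^\dagger R_{pq}U_{pq}\rangle}{16F^4}.$$
The part of $U_{pq}$ with two S waves, together with its contact term, equals $v_{ab}$ and returns to the level $\alpha$. Inserting spin projectors in the other parts gives the remaining terms of $f_N$ and $f_X$. The two mixed terms of $f_X$ are combined using $X_{ab}=X_{ba}$.

Only S waves survive in the second term of Eq. (8), which gives $-(C_aC_b-X_{ab})f_R/16F^4$. The third term gives $C_aC_b\,s_1s_2/16F^4$. This is the integrand of Eq. (6).

**Renormalization.** We continue to $n=3-2\epsilon$ space dimensions and keep three Pauli matrices, which preserves chiral symmetry. The angular average produces a factor $3/n$ for each P-wave line, which we absorb in the bare $g$ and $g'$. The solid angle is absorbed in $\mu$. The regulator is then a factor $(\mu/2k)^{2\epsilon}$ for each meson line.

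We use the standard fact that, with such a regulator, the counterterms are chirally invariant up to field redefinitions, which do not move poles. It remains to show that the subtractions lead to the iterated finite part in Eq. (6).

The divergent regions are $k_a\to\infty$, $k_b\to\infty$, and both together. The bubble formed by the two mesons alone has a polynomial counterterm, whose insertion is scaleless.

First subtract the pole $\rho(k_a)/2\epsilon$ of the $k_b$ integral. At $\epsilon=0$ this gives the inner finite part. At large $k_a$, the subtracted integral, including the measure, has the expansion by regions [15]
$$\sum_jk_a^j\Big[H_j(\epsilon)\,(\mu/2k_a)^{2\epsilon}+S_j(\epsilon)-\frac{\rho_j}{2\epsilon}\Big].$$
The coefficient $H_j$ comes from $k_b\sim k_a$, where the integrand is Taylor expanded in the splittings and squared masses. Like $\rho_j$, it is a polynomial in them. The coefficient $S_j$ comes from $k_b\ll k_a$. It is the regulated $k_b$ integral of the coefficient of $k_a^j$ in the integrand.

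Only $j=-1$ makes the outer integral singular. Its contribution from $k_a>\mu/2$ is
$$\frac{H_{-1}}{4\epsilon}+\frac{S_{-1}}{2\epsilon}-\frac{\rho_{-1}}{4\epsilon^2}.$$
The counterterm for $k_a\to\infty$ removes the middle term exactly, and the other two are polynomials. Everything else tends to the outer finite part.

Minimal subtraction and Eq. (6) therefore differ only by a polynomial of order $Q^5$. The squared Goldstone mass matrix is linear in the quark masses at this order. After the flavor sum, the polynomial is thus $SU(3)$ covariant and can be absorbed in $M^{\rm tree}$. Reversing the order of integration also changes only such a polynomial. This establishes Eq. (6).

### A check

Take $g=g'=\Delta_{H,S}=0$ and $h=1$. The fields $\xi\psi_{\tau=+1}$ and $\xi^\dagger\psi_{\tau=-1}$ are then free apart from the mass term. To first order in $\delta$, the shift of $H$ is exactly $\frac\delta2(1-\langle\xi^2\rangle)$. Its two-loop part is
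$$\frac{\delta}{48F^4}\sum_{ab}A_aA_b\big[(N_{ab}-2X_{ab}+C_aC_b)-(C_aC_b+N_{ab}+X_{ab})\big]=-\frac{\delta}{16F^4}\sum_{ab}X_{ab}A_aA_b .$$
The first parenthesis comes from $Z_a$ and the second from $\langle\theta^4\rangle$.

In Eq. (6), at the same order, $f_N$ and $f_X$ integrate to zero. Both $f_R$ and $s_1s_2$ integrate to $-\delta A_aA_b$. The two calculations agree.

## Results

### Hyperfine splittings

The parity doubling model has $\Delta_H=\Delta_S=\Delta$ and $g'^2=g^2$. Write $g'=\zeta g$ with $\zeta=\pm1$, and consider
$$\mathcal D=(M_{1^+}-M_{0^+})-(M_{1^-}-M_{0^-}).$$
Now $x_{J'}=z$ and $\bar x_{J'}=d+z$, where $z=(J'-J)\Delta$, and $d=\delta$ for $H$ and $d=-\delta$ for $S$.

Terms without $h$ are the same for both doublets, and terms without $g$ are the same for both spins. Hence $M^{(1)}$ drops out of $\mathcal D$ for any Goldstone masses, as found in Ref. [3]. In $M^{(2)}$ only the $g^2h^2$ terms remain.

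Call the P-wave line $a$, and put $D=\omega_a+z$ and $B=\omega_b+d$. Use
$$\frac1{D^2(D+B)}=\frac1{D^2B}-\frac1{DB(D+B)}$$
and the same identity with $D\leftrightarrow B$. The $g^2h^2$ terms become
$$\frac{g^2h^2}{16F^4}\sum_{a,b,J'}w_{JJ'}\int_a\!\int_bk_a^2\omega_b^2\left[\frac{N_{ab}+N_{ba}-2\zeta X_{ab}}{DB(D+B)}-\frac{N_{ab}-C_aC_b}{D^2B}-\frac{N_{ba}-C_aC_b}{DB^2}\right].\tag{9}$$
Only the part that is odd in $d$ and depends on $z$ contributes to $\mathcal D$.

To extract the double logarithm, let $\mathcal R_af$ be the coefficient of $1/\omega_a$ in $k_af$ at large $\omega_a$. After the inner integration, the logarithms multiplying $dk_a/(16\pi^4k_a)$ are
$$\mathcal R_a\mathcal R_bf\,\ln(\mu/k_a)+\mathcal R_b\mathcal R_af\,\ln k_a .$$
They come from $k_b\gg k_a$ and $k_b\ll k_a$ respectively. Integrating to $k_a=\mu/2$ shows that the coefficient of $\ln^2\mu$ in $\int_a\int_bf$ is
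$$(\mathcal R_a\mathcal R_b+\mathcal R_b\mathcal R_a)f/32\pi^4 .$$

The elementary residues are
$$\mathcal R_a\frac{k_a^2}{D}=-z^3+\tfrac32m_a^2z,\qquad \mathcal R_b\frac{\omega_b^2}{B}=-d^3+\tfrac12m_b^2d\equiv q_b(d).$$
For $f=k_a^2\omega_b^2/[DB(D+B)]$ they give
$$\mathcal R_bf=k_a^2\Big[\frac{3d^2-m_b^2/2}{D}+3d+D\Big],\qquad \mathcal R_af=\omega_b^2\Big[\frac{3z^2-3m_a^2/2}{B}+3z+B\Big].$$
The part of the symmetrized double residue that is odd in $d$ and depends on $z$ is thus $3z^2q_b(d)$. For the second and third fractions in Eq. (9), it is $6z^2q_b(d)$ and zero.

So the relevant part of Eq. (9) is
$$\frac{3g^2h^2}{256\pi^4F^4}\sum_{J'}w_{JJ'}z^2\sum_b\beta_b\,q_b(d)\,\ln^2\mu,$$
where
$$\beta_b=\tfrac12\sum_a\big(N_{ba}-N_{ab}+2C_aC_b-2\zeta X_{ab}\big).$$
The sum $\sum_{J'}w_{JJ'}z^2$ equals $\Delta^2$ for $J=0$ and $\Delta^2/3$ for $J=1$. We obtain
$$\boxed{\mathcal D=\frac{g^2h^2\,\Delta^2\,\delta}{128\pi^4F^4}\sum_b\beta_b\,(m_b^2-2\delta^2)\,\ln^2\frac\mu Q+\text{terms with at most one logarithm}} \tag{10}$$
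through order $Q^5$. The coefficients follow from Table 1 and are listed in Table 2.

| | $\beta_\pi$ | $\beta_K$ | $\beta_\eta$ |
|---|---|---|---|
| Nonstrange | $19+2\zeta$ | $(26+4\zeta)/3$ | $(7+2\zeta)/9$ |
| Strange | $-6$ | $(76+8\zeta)/3$ | $(82+8\zeta)/9$ |

**Table 2:** Coefficients of the double logarithm.

Both rows sum to $32(8+\zeta)/9$, which is nonzero for either sign of $\zeta$.

Now scale $\delta$ and $\Delta$ by $\lambda$ and the quark masses by $\lambda^2$, at fixed $\mu$. Equation (10) contains a term $\lambda^5\ln^2\lambda$. The term $M^{\rm tree}$ has no logarithm and $\delta M^{(1)}$ has at most one. For $gh\Delta\delta\neq0$, no choice of higher-order constants can therefore make the two hyperfine splittings identically equal.

### The $D$ and $D_s$ masses in the heavy quark limit

Take $m_Q\to\infty$ and integrate out the $S$ doublet. In Eq. (6) this means $h=0$ and $x_{J'}=0$. Define
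$$r_a=\sqrt{m_a^2+y^2},\qquad \Phi_a(z)=\int_a\frac{k^2}{\omega+z},$$
so that $\Phi_a(0)=m_a^3/8\pi$ and $\Phi_a''(0)=-3m_a/8\pi$.

We need two elementary identities. With $\mathcal K=\omega_a\omega_b/[(\omega_a^2+y^2)(\omega_b^2+y^2)]$, they are
$$\frac{(\omega_a-\omega_b)^2}{4\Omega}=\frac\Omega4-\frac2\pi\int_0^\infty dy\,y^2\mathcal K,\qquad 
\frac1{\omega_a^2\Omega}+\frac1{\omega_a\omega_b^2}=-\frac2\pi\,\mathrm{Pf}\!\int_0^\infty\frac{dy}{y^2}\,\mathcal K .$$
For $y$ integrals, Pf drops powers of the cutoff at both ends. The momentum integrals now factorize, with
$$\int_a\frac{\omega}{\omega^2+y^2}=-\frac{r_a}{8\pi},\qquad \int_a\frac{k^2\omega}{\omega^2+y^2}=\frac{r_a^3}{8\pi}.$$

The order of integration is exchanged before the regulator is removed. No pole appears, because the $y$ integrands contain only even powers of $y$. The subdivergence counterterms of these combinations are multiples of $\int\omega$ and $\int\omega^3$, and vanish. There is also no polynomial of order $Q^5$ in the squared masses. Hence
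$$\int_a\!\int_b\frac{(\omega_a-\omega_b)^2}{4\Omega}=-\frac{L_{ab}}{32\pi^3},\qquad 
\int_a\!\int_b\frac{k_a^2k_b^2}{\omega_a^2\Omega}=\Phi_a(0)\Phi_b'(0)-\frac{Z_{ab}}{32\pi^3},$$
where
$$L_{ab}=\mathrm{Pf}\!\int_0^\infty y^2\,r_ar_b\,dy,\qquad Z_{ab}=\mathrm{Pf}\!\int_0^\infty r_a^3r_b^3\,\frac{dy}{y^2}.$$

The crossed term follows from $1/(\omega_a\omega_b\Omega)=1/(\omega_a^2\omega_b)-1/(\omega_a^2\Omega)$. Equation (6) becomes
$$M^{(2)}=-\frac{g^4}{16F^4}\sum_{ab}\big(C_aC_b+N_{ab}+\tfrac23X_{ab}\big)\Phi_a(0)\Phi_b'(0)+M^{\rm ell},\tag{11}$$
$$M^{\rm ell}=\frac1{512\pi^3F^4}\sum_{ab}\Big[(N_{ab}-X_{ab})L_{ab}+g^4\big(N_{ab}+\tfrac13X_{ab}\big)Z_{ab}\Big].$$

The first term of Eq. (11) is a coupling correction. Let $\hat g_a$ be the on-shell coupling for emitting meson $a$ from the given heavy meson, normalized to equal $g$ at leading order. The two wave-function factors and the vertex graph give
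$$C_a\hat g_a^2=C_a\hat g_{a,\rm tree}^2+\frac{g^4}{4F^2}\sum_b\big(C_aC_b+N_{ab}+\tfrac23X_{ab}\big)\Phi_b'(0).$$
The three flavor factors come from the initial leg, the final leg and the vertex. This is exactly the combination in Eq. (11).

In $\delta M^{(1)}$, polynomial division by the energy denominator puts each vertex on shell. The quotient multiplies $A_a$ and contributes only at even orders. The odd orders come from $\hat g_{a,\rm tree}$ and from the second-order term in the flavor splitting $x_a$. Here $x_K^2=(M_{D_s}-M_D)^2$ and $x_\pi=x_\eta=0$.

The terms of orders $Q^3$ and $Q^5$ are therefore, in full,
$$\boxed{M^{\rm odd}=-\sum_a\frac{C_a\,m_a}{32\pi F^2}\Big(\hat g_a^2m_a^2-\tfrac32g^2x_a^2\Big)+M^{\rm ell}} \tag{12}$$
with
$$\begin{aligned}
512\pi^3F^4\,M^{\rm ell}_{D}&=6(L_{\pi K}+L_{K\eta})+g^4\big(6Z_{\pi K}+\tfrac83Z_{\pi\eta}+\tfrac{22}9Z_{K\eta}\big),\\
512\pi^3F^4\,M^{\rm ell}_{D_s}&=12(L_{\pi K}+L_{K\eta})+g^4\big(12Z_{\pi K}+\tfrac{44}9Z_{K\eta}\big).
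\end{aligned}\tag{13}$$
In Eq. (13) we have used $L_{aa}=Z_{aa}=0$, since for equal masses the $y$ integrands are Laurent polynomials.

It remains to evaluate $L$ and $Z$. For $m_a\ge m_b$, put $e_1=m_a^2+m_b^2$, $e_2=m_a^2m_b^2$ and
$$P_j=\mathrm{Pf}\int_0^\infty \frac{y^{2j}\,dy}{r_ar_b}.$$
The substitution $y=m_b\tan\vartheta$ gives $P_0=\mathbf K/m_a$. Combined with the total derivative of $y\,r_a/r_b$, it gives $P_1=-m_a\mathbf E$. Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with squared modulus $1-m_b^2/m_a^2$.

The total derivative of $y^{2j+1}r_ar_b$ gives the recurrence
$$(2j+3)P_{j+2}+(2j+2)e_1P_{j+1}+(2j+1)e_2P_j=0 .$$
Using it for $j=-1,0,1$, we find
$$L_{ab}=\frac1{15}\Big[(2e_1^2-6e_2)\,m_a\mathbf E-\frac{e_1e_2}{m_a}\mathbf K\Big],\qquad 
Z_{ab}=\frac15\Big[\frac{8e_1e_2}{m_a}\mathbf K-(e_1^2+12e_2)\,m_a\mathbf E\Big].\tag{14}$$

Equation (12) is independent of $\mu$ and contains only masses and on-shell couplings. For two flavors, a static heavy meson has the same spin and isospin algebra as a static nucleon. Equation (12) then reproduces the result of McGovern and Birse [9] that the fifth-order term is absorbed in the physical coupling, which is a second check. They expected this cancellation to fail for unequal masses, and Eqs. (13) and (14) give the remainder.

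The remainder is not negligible. At $m_\pi=0$, we have $L_{\pi K}=2m_K^5/15$ and $Z_{\pi K}=-m_K^5/5$. The $\pi K$ terms alone then add
$$\frac{(2-3g^4)\,m_K^5}{1280\pi^3F^4}\approx10\,(2-3g^4)\ \text{MeV}$$
to $M_{D_s}-M_D$, for $F=92$ MeV and $m_K=495$ MeV. The measured splitting is about 100 MeV.

All of these formulas apply equally to bottom mesons. We have made no fit to the spectrum. A fit at order $Q^5$ with both doublets also needs the higher-order constants in $M^{\rm tree}$ and $\delta M^{(1)}$, which we have not enumerated and which eight masses cannot fix. Equations (6), (10) and (13) do not depend on those constants.
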